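\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\vspace*{15mm}
\begin{center}
{\Large Exponential Complexity of a Wave Function\\[2mm] in Every Basis}\\[15mm]
(Claude. Autonomous unpublished manuscript)
\end{center}\vfill

\noindent{\bf Abstract}\bigskip

A kicked quantum system is associated with each smooth area-preserving map
of the sphere or the torus. If the map has positive entropy, the number of
components needed to represent the wave function grows exponentially in
every orthonormal basis, at all times outside a set of finite total
length. The slowest growth that a basis can achieve is found exactly, in
terms of the Lyapunov exponents.\vfill\newpage

This Letter presents a quantum system whose wave function cannot be kept
simple by any choice of basis. The problem goes back to Peres [1], who let
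a wave function on the sphere be carried along by an area-preserving map,
like a Liouville density in Koopman's theory [2]. From a few numerical
steps [1, 3] he inferred that the number of relevant components grows
exponentially. He asserted this for any fixed orthonormal basis, although
his argument concerns only bases related to the spherical harmonics by band
matrices. Similar models have exponentially growing momentum or energy
[4, 5], and the fine structure of Liouville densities has been related to
Lyapunov exponents [6]. None of this excludes a simple representation.
Under a linear cat map, for instance, a plane wave remains a single plane
wave, however large its wave number becomes [7].

For unrestricted bases the assertion is in fact false, for the states
studied in [1] and for any other sequence $\psi,\,U\psi,\,U^2\psi,\ldots$\,.
If we orthonormalize that sequence, $U^n\psi$ has at most $n+1$ components.
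This is the Krylov basis, which underlies the current basis-independent
notion of spread complexity [8], and the resulting linear bound for driven
systems is well known [9]. A time-independent Hamiltonian does no better:
its wave function is uniformly continuous in time, so that, for a given
accuracy, the same construction applies to equally spaced samples.

There remains the motion of a driven system {\it between\/} the
stroboscopic times. I shall prove that this motion can defeat all bases,
even those designed with full knowledge of the solution. The system has the
same wave function as that of Peres at integer times. Its complexity,
minimized over all bases, grows at a rate which can be calculated exactly.
I know of no earlier example with exponential growth in every basis.

Let $T$ be a smooth area-preserving diffeomorphism of the unit sphere, or
of the flat torus with coordinates $x_1,x_2$ modulo $2\pi$. The total area
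is normalized to 1, distance is denoted by $d$, and $\hbar=1$. Put
$Uf=f\circ T^{-1}$. The {\it harmonics\/} of the surface are the spherical
harmonics of degree $j$, or the plane waves $e^{ik\cdot x}$, and $j$ or
$|k|$ will be called their {\it frequency\/}.

A configuration of the quantum system is a point $x$ of the surface,
together with a unit tangent vector $v$ at $x$. Directions carry the
uniform probability measure. Let $\Phi_u$ be the flow in which $x$ travels
a length $u$ with velocity $v$, along a great circle on the sphere, or
counterclockwise along a circle of unit radius on the torus. This flow
preserves the measure and has period $2\pi$. Its generator $K$, defined by
$e^{iuK}\Psi=\Psi\circ\Phi_u$, therefore is self-adjoint, with integer
eigenvalues. On the sphere, $(x,v)$ is the orientation of a top, and $K$ is
its angular momentum about the body axis $x\times v$. On the torus, with
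$v=(\cos\chi,\sin\chi)$, we have
\beq
K=-i\left(\frac{\partial}{\partial\chi}
 +\cos\chi\,\frac{\partial}{\partial x_1}
 +\sin\chi\,\frac{\partial}{\partial x_2}\right).
\eeq

Between integer times the Hamiltonian is the kinetic energy $H=2\pi K^2$.
At $t=1,2,\ldots$\,, a kick moves $x$ to $Tx$ and carries the tangent
directions along rigidly, so that it acts as $U$ on functions of $x$ alone.
For the twist and turn map of [1], the kick is
$\exp(-i\pi J_y/2)\exp(-iaJ_z\cos\theta)$, where ${\bf J}$ is the
space-fixed angular momentum of the top and $\theta$ is the polar angle
of~$x$. The initial state $\psi$ is any normalized function of $x$ alone.
Since $\exp(-2\pi iK^2)=1$, which is the condition for quantum resonance
[10], the solution is
\beq
\psi(t)=e^{-2\pi isK^2}\,U^n\psi,\qquad t=n+s,\quad 0\le s<1.
\label{sol}
\eeq

To state the result we need some classical facts. The Lyapunov exponent
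$\lambda(x)=\lim n^{-1}\log\|DT^{\pm n}(x)\|$ exists almost everywhere, and
is the same for both signs. Pesin [11] proved that the region $\lambda>0$
is, up to a null set, a finite or countable union of disjoint sets
$\Lambda_i$ of positive area $|\Lambda_i|$, which $T$ permutes in finite
cycles. The return map to each $\Lambda_i$ is Bernoulli, $\lambda$ has a
constant value $\lambda_i$ on its cycle, and the Kolmogorov--Sinai (KS)
entropy is $\sum\lambda_i|\Lambda_i|$. Let $\psi_i$ vanish outside
$\Lambda_i$, and on $\Lambda_i$ let it be $\psi$ minus the mean of $\psi$
over that set. Define
\beq
w(r)=\sum_{\lambda_i>r}\|\psi_i\|^2,\qquad
h=\sum_i\lambda_i\,\|\psi_i\|^2=\int_0^\infty w(r)\,dr.
\label{wh}
\eeq

Now take any orthonormal basis $\{b\}$ for the functions of $(x,v)$, and
put $c_b=\langle b,\psi(t)\rangle$. Let $W(t,N)$ be the largest probability
that can be carried by at most $N$ components, and let
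$S(t)=-\sum|c_b|^2\log|c_b|^2$ be the information entropy used in [1]. The
following two statements will be proved.\medskip

(A) {\it For every initial state and every orthonormal basis, there is a
set $E$ of times, of finite total length, such that as $t\to\infty$ outside
$E$,}
\beq
\limsup W(t,e^{rt})\le 1-w(r)\quad\mbox{\it for all }r>0,
\qquad \liminf S(t)/t\ge h.
\label{A}
\eeq
{\it This remains true if the basis is chosen anew at each kick.}\medskip

(B) {\it There is a basis, depending only on $T$, such that for every
initial state and every $r>0$ different from the $\lambda_i$, as
$t\to\infty$ through all times,}
\beq
\liminf W(t,e^{rt})\ge 1-w(r).
\label{B}
\eeq
{\it In that basis, $\limsup S(t)/t\le h$ for every continuously
differentiable $\psi$.}\medskip

Thus $e^{rt}$ components cannot reduce the squared error below $w(r)$ in
any basis, and one basis attains this limit. If the KS entropy vanishes,
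the growth in that basis is subexponential. If it is positive, then $h>0$
for every nonconstant finite sum of harmonics, because such a function
cannot be constant on a set of positive area. The exceptional set $E$
cannot be dispensed with, as the Krylov basis shows.

The proof rests on four estimates. For any vector $\varphi$, let
$p_m(\varphi)$ be the squared norm of its component with $K=m$. For
$m\ge0$, let $R_m$ project onto $K^2=m^2$, and put $Q_M=\sum_{m\le M}R_m$.
For functions of $x$ alone, let $\Pi_L$ project onto the frequencies
$\le L$.

The first estimate is the one which eliminates the basis. If
$Q_M\varphi=\varphi$, then for every orthonormal basis
\beq
\int_0^1\sum_b\bigl|\langle b,e^{-2\pi isK^2}\varphi\rangle\bigr|^4\,ds
\le 2\,(1+\tau_M)\sum_m p_m(\varphi)^2,
\label{four}
\eeq
where $\tau_M$ is the largest number of divisors of a positive integer not
exceeding $M^2$. The elementary divisor bound gives $\tau_M=M^{o(1)}$.
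(Lower bounds on $N$-term approximation in arbitrary bases were introduced
by Kashin [12], for classes of functions. Moments of the $c_b$ over an
infinite time were studied in [13]. Here we have one trajectory and a single
period, and I use a classical property of Fourier series whose frequencies
are squares [14].)

To prove (\ref{four}), fix $b$ and put $a_m=\langle b,R_m\varphi\rangle$,
so that the amplitude is $c(s)=\sum_{0\le m\le M}a_me^{-2\pi im^2s}$. The
Fourier coefficients of $|c(s)|^2$ are the sums $\sum a_m a_{m'}^*$ over
the pairs with $m^2-m'^2=l$. For $l=0$ the sum is $\sum|a_m|^2$. For
$l\ne0$ it has at most $\tau_M$ terms, because $m+m'$ divides $l$ and
determines the pair. By the Parseval and Schwarz relations,
\beq
\int_0^1|c(s)|^4\,ds\le(1+\tau_M)\Bigl(\sum_m|a_m|^2\Bigr)^2
 =(1+\tau_M)\,\langle b,\sigma b\rangle^2,
\eeq
where $\sigma=\sum_m|R_m\varphi\rangle\langle R_m\varphi|$. The vectors
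$R_m\varphi$ are orthogonal, whence
\beq
\sum_b\langle b,\sigma b\rangle^2\le\sum_b\|\sigma b\|^2
={\rm Tr}\,\sigma^2=\sum_{m\ge0}\|R_m\varphi\|^4
\le2\sum_m p_m(\varphi)^2,
\eeq
and (\ref{four}) follows.

The second estimate explains why the direction $v$ was introduced: it
forces every rapidly oscillating function of $x$ to occupy many levels
of~$K$. If $f$ is a function of $x$ with $\|f\|\le1$ and $\Pi_Lf=0$, where
$L\ge1$, then
\beq
\sum_m p_m(f)^2\le(1+\log L)/L.
\label{spread}
\eeq
Indeed, $\sum p_m(f)\,e^{imu}=\langle f,f\circ\Phi_u\rangle$, and the
integration over $v$ replaces $f\circ\Phi_u$ by the mean of $f$ on a circle
centered at $x$. This operation multiplies each harmonic by the Legendre
polynomial $P_j(\cos u)$, or by the Bessel function
$J_0(2|k|\sin\frac u2)$. We have [15]
\beq
P_j(\cos u)^2\le\frac{2}{\pi j\,|\sin u|},\qquad
J_0(z)^2\le\frac{2}{\pi|z|},
\eeq
and also $|2\sin\frac u2|\ge|\sin u|$. In both cases, therefore,
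$|\langle f,f\circ\Phi_u\rangle|^2$ is at most
$\min(1,1/(L|\sin u|))$. Parseval's formula, with $\sin u\ge2u/\pi$ on
$[0,\pi/2]$, bounds the left side of (\ref{spread}) by
$(2/\pi)\int_0^{\pi/2}\min(1,\pi/(2Lu))\,du$, which is its right side.

The other two estimates concern the classical map. They give the familiar
relation between fine structure and Lyapunov exponents [6] in the precise
form needed here, and their proofs use standard methods. The third one is
\beq
\|\Pi_{e^{rn}}\,U^n\psi_i\|\to0,\qquad 0<r<\lambda_i.
\label{low}
\eeq
Recall that the stable manifold of $x$ consists of the points $y$ whose
forward orbits approach that of $x$ exponentially. For almost every $x$
with $\lambda(x)>0$, all these points satisfy
$\limsup n^{-1}\log d(T^nx,T^ny)\le-\lambda(x)$ [16]. Moreover, for any
invariant probability measure of a $C^2$ diffeomorphism, the measurable
unions of stable manifolds form, up to null sets, the Pinsker algebra [17].
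That algebra is trivial for a Bernoulli map. Consequently, a function on
the cycle of $\Lambda_i$ which, apart from a null set, is constant on
stable manifolds, is almost everywhere constant on $\Lambda_i$.

We also need the fact that a function $g=\Pi_Lg$ hardly varies over
distances much smaller than $1/L$. Any point within a distance $\rho$ of
$x$ is reached by a rotation (or translation) of size at most $\rho$. There
are at most three generators, and each one maps the range of $\Pi_L$ into
itself with norm at most $L$. Expanding the exponential, and bounding each
term by its absolute value, we obtain
\beq
G(x)=\sup_{d(x,y)\le\rho}|g(y)-g(x)|,\qquad
\|G\|\le(e^{3\rho L}-1)\,\|g\|.
\label{osc}
\eeq

Suppose now that (\ref{low}) fails. I follow the weak-limit version of
Hopf's argument [18]. There are times $n_1<n_2<\cdots$, and unit vectors
$g_l$ with frequencies at most $e^{rn_l}$, such that
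$\langle g_l,U^{n_l}\psi_i\rangle\ge\epsilon>0$. Put
$F_l=g_l\circ T^{n_l}$. By the Banach--Saks theorem we may assume, after
passing to a subsequence, that the arithmetic means of the $F_l$ converge
in norm to a function $F$. A subsequence of these means converges almost
everywhere, and $\langle F,\psi_i\rangle\ge\epsilon$.

Choose $r<r'<\lambda_i$, and form $G_l$ from $g_l$ as in (\ref{osc}), with
$\rho=e^{-r'n_l}$. Then $\sum\|G_l\circ T^{n_l}\|=\sum\|G_l\|<\infty$, so
that $G_l(T^{n_l}x)\to0$ almost everywhere. For almost every $x$ in the
cycle of $\Lambda_i$, and every $y$ on its stable manifold, we eventually
have $d(T^{n_l}x,T^{n_l}y)\le e^{-r'n_l}$, and hence $F_l(x)-F_l(y)\to0$.
Thus $F(x)=F(y)$ whenever the means converge to $F$ at both points, and $F$
is almost everywhere constant on $\Lambda_i$. As $\psi_i$ has zero mean
there, $\langle F,\psi_i\rangle=0$. This contradiction proves (\ref{low}).

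The fourth estimate goes in the opposite direction. Let $r>0$, and let $A$
be the invariant set where $\lambda<r$. If a square integrable function $f$
of $x$ vanishes outside $A$, then
\beq
\|(1-Q_{e^{rn}})\,U^nf\|\to0.
\label{high}
\eeq
The same is true if $f$ is any square integrable combination of the
characteristic functions of the $\Lambda_i$. That case is immediate: each
characteristic function has a finite orbit under $U$, and the operators in
(\ref{high}) have norm at most 1, so that we may pass to limits in $f$.

For the first case, put $\delta_n=2e^{-rn}$. Let us show that, for almost
every $x\in A$,
\beq
\Delta_n(x)=\sup_{d(x,y)\le\delta_n}d(T^{-n}x,T^{-n}y)\to0.
\label{ball}
\eeq
The functions $\gamma_q=q^{-1}\log\|DT^{-q}\|$ are nonnegative, because
area is preserved, and they tend to $\lambda$ in $L^1$. So do their
Birkhoff averages $\bar\gamma_q$ under $T^{-q}$, since averaging is a
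contraction which leaves $\lambda$ fixed. For almost every $x\in A$ we can
therefore choose $q$ and $\eta>0$ with $\bar\gamma_q(x)<r-2\eta$. By
uniform continuity, there is a $\delta>0$ such that
\beq
d(T^{-q}z,T^{-q}z')\le e^{q[\gamma_q(z)+\eta]}\,d(z,z')
\qquad\mbox{if}\quad d(z,z')\le\delta.
\eeq
For large $n$, the product of these factors at the points $z=T^{-lq}x$,
$0\le l<\lfloor n/q\rfloor$, is at most $e^{(r-\eta)n}$. Each factor
exceeds 1, so that the partial products obey the same bound. By induction
on $l$, an initial distance $\le\delta_n$ stays below
$2e^{-\eta n}\le\delta$ through all these blocks of $q$ steps. The
remaining steps, fewer than $q$, contribute a bounded factor. This gives
(\ref{ball}).

It is enough to prove (\ref{high}) for $f=1_Ag$ with $g$ continuous, since
such functions are dense. Let $\omega$ be the modulus of continuity of $g$.
We have $U^nf=1_A\,U^ng$, and $\Phi_u$ displaces $x$ by at most $|u|$.
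Hence, for $|u|\le\delta_n$,
\beq
\|(e^{iuK}-1)\,U^nf\|\le
\|g\|_\infty\,\|(e^{iuK}-1)\,1_A\|+\|1_A\,\omega(\Delta_n)\|.
\label{disp}
\eeq
The right side tends to zero uniformly in $u$, by the strong continuity of
$e^{iuK}$ and by dominated convergence. The square of the left side,
averaged over $|u|\le\delta_n$, is
\beq
2\sum_{m\ne0} p_m(U^nf)\Bigl(1-\frac{\sin m\delta_n}{m\delta_n}\Bigr)
\ge\sum_{|m|>e^{rn}}p_m(U^nf),
\eeq
which proves (\ref{high}).

We can now derive statement (A). Fix $i$, and numbers
$0<r<r'<r''<\lambda_i$. Put
\beq
\xi_n=Q_M\,(1-\Pi_L)\,U^n\psi_i,\qquad L=e^{r''n},\quad
M=e^{(\lambda_i+1)n}.
\eeq
By (\ref{low}) and (\ref{high}), $\|U^n\psi_i-\xi_n\|\to0$. The projector
$Q_M$ merely deletes some of the $p_m$, so that (\ref{four}) and
(\ref{spread}) give
\beq
\int_0^1 I_n(s)\,ds\le e^{-r''n+o(n)},\qquad
I_n(s)=\sum_b\bigl|\langle b,e^{-2\pi isK^2}\xi_n\rangle\bigr|^4.
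\eeq
This bound is uniform in the basis, which may thus depend on $n$. The
values of $s$ with $I_n(s)>e^{-r'n}$ occupy a length at most
$e^{-(r''-r')n+o(n)}$. These lengths have a finite sum, and the
corresponding times form a set $E_{i,r}$. At any other time, by the Schwarz
inequality, $e^{rt}$ components of $e^{-2\pi isK^2}\xi_n$ carry a
probability at most $(e^{r(n+1)-r'n})^{1/2}$, which tends to zero.
Therefore, if $\psi_i(t)$ is the solution starting from $\psi_i$, and $P$
ranges over the projectors onto at most $e^{rt}$ basis vectors,
\beq
\sup_P\|P\,\psi_i(t)\|\to0,\qquad t\to\infty,\quad t\notin E_{i,r}.
\label{one}
\eeq

Enumerate the sets $E_{i,r}$ with rational $r$. Remove from the $l$-th one
a bounded part, so that its length becomes less than $2^{-l}$, and call the
union $E$. Outside $E$, Eq.~(\ref{one}) holds for all $i$ and all real
$r<\lambda_i$. Given $r$, let $f$ be a finite sum of $\psi_i$ with
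$\lambda_i>r$. As $\psi-f$ is orthogonal to $f$, we have
$\|P\psi(t)\|\le o(1)+(1-\|f\|^2)^{1/2}$. Letting $\|f\|^2$ approach
$w(r)$, we obtain the first part of (\ref{A}). Next, fewer than $e^{rt}$
components can have $|c_b|^2>e^{-rt}$. Those with $-\log|c_b|^2\ge rt$ thus
carry a probability at least $1-W(t,e^{rt})$, and
\beq
S(t)/t\ge\int_0^\infty[1-W(t,e^{rt})]\,dr.
\eeq
Fatou's lemma and (\ref{wh}) give the second part of (\ref{A}).

The basis of statement (B) is a variant of the Krylov basis. Let
$e_1,e_2,\ldots$ be orthonormal harmonics, in order of increasing
frequency. Arrange the vectors $R_mU^ne_l$, with $m,n\ge0$ and $l\ge1$, in
order of increasing $(m+1)(n+1)l$. Orthonormalize them, dropping any vector
which depends on its predecessors. If the resulting system is incomplete,
insert the missing basis vectors at alternate places. There are at most
$X(1+\log X)^2$ triples with product $\le X$. For $M,N\ge1$, put
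\beq
X=(M+1)(n+1)N,\qquad D=2X(1+\log X)^2,
\eeq
and let $\psi^{(N)}$ be the part of $\psi$ along the $e_l$ with $l\le N$.
The span of the first $D$ basis vectors contains
$Q_Me^{-2\pi isK^2}U^n\psi^{(N)}$, for every $s$. Hence, if $\nu$ is the
position of a basis vector in the list, regarded as a random variable with
probabilities $|c_b|^2$,
\beq
{\rm Prob}\,(\nu>D)\le\|(1-Q_M)\,U^n\psi\|^2+\|\psi-\psi^{(N)}\|^2.
\label{tail}
\eeq

Take $M=e^{r'n}$ with $0<r'<r$, and $N=n+1$. Then $D\le e^{rt}$ for large
$t$, and the last term of (\ref{tail}) tends to zero. The difference
$\psi-\sum_{\lambda_i\ge r'}\psi_i$ is the sum of a function vanishing
where $\lambda\ge r'$ and a combination of characteristic functions of the
$\Lambda_i$. Estimate (\ref{high}), with $r'$ in place of $r$, applies to
both. Letting $r'$ increase to $r$, we find
\beq
\limsup\,{\rm Prob}\,(\nu>e^{rt})\le\sum_{\lambda_i\ge r}\|\psi_i\|^2,
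\label{tail2}
\eeq
and this proves (\ref{B}).

For the entropy we need a bound at large $r$. Let $\psi$ be continuously
differentiable, and let $e^\beta=\max\|DT^{-1}\|$. Then
$\|KU^n\psi\|\le\|\nabla U^n\psi\|\le e^{\beta n}\|\nabla\psi\|$. Also,
$\|\psi-\psi^{(N)}\|^2\le C/N$, because the frequency of $e_l$ grows as
$\sqrt l$. Take $M=N=e^{rt/3}$ in (\ref{tail}). For all sufficiently large
$t$, and all $r\ge\max(1,6\beta)$, we get $D\le e^{rt}$ and
${\rm Prob}\,(\nu>e^{rt})\le C'e^{-rt/3}\le C'e^{-r/3}$. This integrable
bound allows us to integrate (\ref{tail2}):
\beq
\limsup\,\langle\log\nu\rangle/t
=\limsup\int_0^\infty{\rm Prob}\,(\nu>e^{rt})\,dr\le h.
\eeq
The Gibbs inequality, with trial probabilities $\nu^{-\alpha}/\zeta(\alpha)$,
reads $S\le\alpha\langle\log\nu\rangle+\log\zeta(\alpha)$ for every
$\alpha>1$. Letting $\alpha\to1$ after $t\to\infty$ completes the proof
of~(B).

Let us turn to examples. For Arnold's cat map there is a single set
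$\Lambda_i$, the whole torus. Every initial state of zero mean then has
$w(r)=1$ for $r<h=\log[(3+\sqrt5)/2]$. In any basis, fewer than
$e^{(h-\epsilon)t}$ components capture a vanishing fraction of the
probability (outside $E$), while in the basis of (B), $e^{(h+\epsilon)t}$
components capture nearly all of it. The same holds, with $h$ equal to the
KS entropy, for Katok's smooth Bernoulli map of the sphere [19]. Statements
(A) and (B) also apply to the twist and turn map with $a=3$, but there the
positivity of the exponent rests on numerical evidence [3].

A less artificial example on the torus is the standard map,
$x_2'=x_2+\kappa\sin x_1$, $x_1'=x_1+x_2'$. According to two recent
preprints, its KS entropy is positive for all large $\kappa$ [20], and
equal to $\log\kappa+O(1)$ [21]. Every nonconstant trigonometric polynomial
then has $h>0$. For $\psi=e^{ik\cdot x}$, the Riemann--Lebesgue lemma gives
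$\|\psi_i\|^2\to|\Lambda_i|$ as $|k|\to\infty$, so that $h$ tends to the KS
entropy. This last property holds for any map of the torus.

If we ask only for exponential complexity, and not for a classically
chaotic map, one degree of freedom is enough. Consider an ordinary rotor,
with $K=-i\partial/\partial\theta$ and
\beq
H=2\pi K^2-\frac{\lambda}{2}\,(K\sin\theta+\sin\theta\,K)
  \sum_{n\ge1}\delta(t-n),\qquad\lambda>0.
\eeq
Equation (\ref{sol}) still holds, with
$(U^n\psi)(\theta_n)=\psi(\theta)\,(d\theta_n/d\theta)^{-1/2}$ and
$\tan\frac12\theta_n=e^{-\lambda n}\tan\frac12\theta$. We have
\beq
d\theta_n/d\theta=e^{-\lambda n}\big/
\bigl(\cos^2\tfrac12\theta+e^{-2\lambda n}\sin^2\tfrac12\theta\bigr).
\eeq
If $\psi$ is smooth and vanishes near $\theta=\pi$, the denominator is
bounded away from zero on its support, and has a bounded derivative,
uniformly in $n$. It follows that
$\int|U^n\psi|\,d\theta\le Ce^{-\lambda n/2}$ and
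$\|KU^n\psi\|\le Ce^{\lambda n}$. The first bound gives
$\sum p_m^2\le\max p_m\le C'e^{-\lambda n}$, which replaces (\ref{spread})
and (\ref{low}). The second gives (\ref{high}) for $r>\lambda$. These
states are dense, and the evolution is unitary. The preceding proofs
therefore yield (\ref{A}) and (\ref{B}) for {\it every\/} initial state of
the rotor, with $h=\lambda$, and with $w(r)=1$ for $r<\lambda$ and $w(r)=0$
for $r\ge\lambda$.

These systems are idealized. The kinetic energy is tuned exactly to
resonance, and nothing has been proved about a detuned system. Moreover,
the complexity in question is the number of components, as in [1]. It is
not the length of a program for computing them, since Eq.~(\ref{sol}) is
itself a short description. In that sense of complexity, however, the
exponential growth proposed by Peres can be made a property of the motion
alone, which no choice of orthonormal basis can remove.\clearpage

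\frenchspacing\begin{enumerate}
\item A. Peres, ``Chaotic Evolution in Quantum Mechanics'' (arXiv, August
 1995); Phys. Rev. E {\bf 53}, 4524 (1996).
\item B. O. Koopman, Proc. Nat. Acad. Sci. {\bf 17}, 315 (1931).
\item A. Peres and D. Terno, Phys. Rev. E {\bf 53}, 284 (1996);
 arXiv:chao-dyn/9505014.
\item B. V. Chirikov, F. M. Izrailev, and D. L. Shepelyansky, Physica D
 {\bf 33}, 77 (1988).
\item S. Weigert, Z. Phys. B {\bf 80}, 3 (1990); Phys. Rev. A {\bf 48},
 1780 (1993).
\item A. K. Pattanayak and P. Brumer, Phys. Rev. E {\bf 56}, 5174 (1997);
 arXiv:chao-dyn/9708003.
\item T. Prosen, Phys. Rev. E {\bf 83}, 031124 (2011); arXiv:1008.2419.
\item V. Balasubramanian, P. Caputa, J. M. Magan, and Q. Wu, Phys. Rev. D
 {\bf 106}, 046007 (2022); arXiv:2202.06957.
\item A. A. Nizami and A. W. Shrestha, arXiv:2305.00256 and
 arXiv:2405.16182.
\item F. M. Izrailev and D. L. Shepelyanskii, Theor. Math. Phys. {\bf 43},
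 553 (1980).
\item Ya. B. Pesin, Russian Math. Surveys {\bf 32} (4), 55 (1977).
\item B. S. Kashin, Trudy Mat. Inst. Steklov {\bf 172}, 187 (1985); Math.
 Notes {\bf 72}, 473 (2002).
\item D. K. Mark, F. Surace, A. Elben, A. L. Shaw, J. Choi, G. Refael,
 M.~Endres, and S. Choi, Phys. Rev. X {\bf 14}, 041051 (2024);
 arXiv:2403.11970.
\item W. Rudin, J. Math. Mech. {\bf 9}, 203 (1960); J. Bourgain, Israel J.
 Math. {\bf 67}, 291 (1989).
\item G. Szeg\H{o}, {\it Orthogonal Polynomials\/} (Amer. Math. Soc.,
 Providence, 1975) Theorems 7.3.3 and 7.31.2.
\item D. Ruelle, Publ. Math. IH\'ES {\bf 50}, 27 (1979).
\item F. Ledrappier and L.-S. Young, Ann. Math. {\bf 122}, 509 (1985),
 Theorem~B.
\item Y. Coud\`ene, Ergodic Theory Dynam. Systems {\bf 27}, 109 (2007).
\item A. Katok, Ann. Math. {\bf 110}, 529 (1979).
\item OpenAI, ``Positive Metric Entropy for the Standard Map at Large
 Parameters'' (preprint, github.com/openai/math, September 2026).
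\item S. Slijep\v{c}evi\'c, ``Positivity of metric entropy of the standard
 map at large parameters,'' arXiv:2611.09361.
\end{enumerate}\nonfrenchspacing

\end{document}
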